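\documentclass[aps,prd,onecolumn]{revtex4-1}

\usepackage{amsmath,amssymb}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\sn}{\operatorname{sn}}

\begin{document}

\title{Dark energy and mass gap decay without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study a massless scalar field with quartic or higher self-interaction, coupled to the Einstein equations with cosmological constant $\Lambda=3H^2>0$. No symmetry is assumed, and the amplitude and the anisotropy of the data are arbitrary provided their wavelength is long enough. We prove that the space-time is future complete and find the late-time behavior of the field. Unless the field decays exponentially everywhere, its own volume-averaged equation of state tends to that of dark energy. In the quartic case $1+w\sim 2/(3Ht)$ and the mass gap closes as $\sqrt{3H/4t}$, whatever the coupling. Regions where the field has opposite signs can be separated by walls on which $w\to-1/3$. Among the Jacobi elliptic data of given amplitude, all phases but two lead to $w=-1$, and do so stably. It also follows that de Sitter space is nonlinearly stable at a degenerate minimum of the potential.
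\end{abstract}

\maketitle

\section{Introduction}

The accelerated expansion of the universe calls for a form of energy whose ratio $w$ of pressure to density is close to $-1$. A scalar field, the quintessence, is the simplest dynamical candidate \cite{PR}. For any such field one would like to know whether this value of $w$ is reached by itself or must be arranged through the initial data.

Frasca \cite{F14} examined the massless quartic field, starting from its Jacobi elliptic solutions, which carry a mass gap $m_0$ \cite{F09}. For a homogeneous field, with a constant Hubble rate $H$ and to first order in $H/m_0$, he argued that the gap closes exponentially and that $w=-1$ is then recovered for special values of a phase. Later work on non-local theories \cite{FGK} and on a Higgs--Yang--Mills sector \cite{FGR} is again homogeneous and perturbative, and its predictions depend on that phase. An expansion in $H/m_0$, however, cannot follow the field once $m_0$ has dropped below $H$.

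Rigorous results exist for neighboring problems. Homogeneous models are well understood \cite{Wald,Rendall,AHU}. For damped equations with a degenerate potential and constant coefficients, solutions that decay as a power are known to coexist with solutions that decay exponentially \cite{Haraux,GGH}. For the Einstein equations without symmetry, future stability with $\Lambda>0$ was proved by Friedrich in vacuum \cite{Friedrich} (see \cite{Mondal} for a class of large vacuum data), by Ringstr\"om for a potential with $V(0)>0$, $V'(0)=0$ and $V''(0)>0$ \cite{Ring}, and by Fournodavlos for a free massless field \cite{Four}. The quartic field interacts and has $V''(0)=0$, so none of these theorems covers it. Costa \cite{Costa} pointed out that the asymptotics at such degenerate minima were unknown and proposed spherical symmetry as a first case to study. We know of no later solution of this problem.

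In this paper we solve it without symmetry, for minima of any finite order and for long-wavelength data of any amplitude. We will show that the fate of the field is governed by one smooth function $\psi$ of the comoving position. In the quartic case, wherever $\psi\neq0$,
\begin{equation}
\label{eq:main}
\phi\sim\operatorname{sgn}\psi\,\sqrt{\frac{3H}{2\lambda t}},\qquad
1+w\sim\frac{2}{3Ht},\qquad m_0^2\sim\frac{3H}{4t},
\end{equation}
where $\sim$ means that the ratio tends to one as $t\to\infty$. Here $w$ refers to the field alone, with $\Lambda$ left out. For a homogeneous field, (\ref{eq:main}) is the familiar slow-roll solution. What is new is the proof that it governs the full Einstein--scalar system, together with the description of the set where it fails.

\section{Exact solutions}

On a flat space-time the equation $\ddot\phi+\lambda\phi^3=0$ is solved by \cite{F09}
\begin{equation}
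\label{eq:sn}
\phi=\mu\left(\frac{2}{\lambda}\right)^{1/4}\sn(m_0t+\theta,-1),\qquad
m_0=\mu\left(\frac{\lambda}{2}\right)^{1/4}.
\end{equation}
The phase $\theta$ is defined modulo $4K$, with $K=K(-1)$ the complete elliptic integral. The energy density is $\rho=\mu^4/2$, so that $m_0=(\lambda\rho)^{1/4}$. We take this relation as the definition of the local mass gap of any solution. One also has $w=1-2\sn^4(m_0t+\theta,-1)$. Putting $m_0=0$ in this formula, as in \cite{F14,FGK}, gives $w=-1$ only for $\theta=\pm K$.

We now let the field gravitate and depend on position. With $8\pi G=1$ the equations are
\begin{equation}
\label{eq:E}
R_{\alpha\beta}=\partial_\alpha\phi\,\partial_\beta\phi+(\Lambda+U(\phi))g_{\alpha\beta},\qquad
\Box_g\phi=U'(\phi),\qquad \Lambda=3H^2>0 .
\end{equation}
We allow any smooth $U$ such that, for some $\lambda>0$ and some even integer $r\ge2$,
\begin{equation}
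\label{eq:U}
U=\frac{\lambda\phi^{r+2}}{r+2}+O(\phi^{r+3})\ \text{near }0,\qquad
\phi U'(\phi)>0\ \text{for }\phi\ne0,\qquad U\to\infty\ \text{as }|\phi|\to\infty .
\end{equation}
The quartic field has $r=2$. The rescaling $g\to H^2g$, $U\to U/H^2$ sets $H=1$, and we use these units until we return to the Hubble constant.

Our method follows the long-wavelength picture of \cite{Star,SB}, where each point of space evolves as a separate homogeneous universe. The obstacle to making it rigorous is that, without a mass, the spatial derivatives of $\phi$ do not decay. We will see that they can even be unbounded. They grow more slowly than any exponential, however, while each of them enters the equations with a factor $e^{-t}$.

\section{Field equations}

Let space be any closed, connected, oriented three-manifold $\Sigma$. It admits a global frame $X_i$, which we fix together with a volume form. These define the Sobolev norms $\|\cdot\|_s$, the supremum norm $|\cdot|_\infty$ and the norm $|\cdot|_{C^1}$. We write $g=-dt^2+h(t)$ and take an $h$-orthonormal frame $E_I=E_I^iX_i$, parallel along the $t$-lines. The unknowns are $E=(E_I^i)$, $\phi$, and the frame components $k$, $n$, $\Pi$, $q$ given by
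\begin{equation}
k_{IJ}=g(\nabla_{E_I}\partial_t,E_J),\qquad
\epsilon_{JKL}n_{IL}=g(\nabla_{E_I}E_J,E_K),\qquad
\Pi=\dot\phi,\qquad q_I=E_I\phi .
\end{equation}
We call $\Theta$ the trace of $k$ and $S$ its trace-free part, and put $\kappa=k-\mathbf 1$. The density and the mean pressure of the field, as seen by the comoving observers, are
\begin{equation}
\label{eq:rhop}
\rho=\tfrac12\Pi^2+\tfrac12|q|^2+U,\qquad
p=\tfrac12\Pi^2-\tfrac16|q|^2-U,\qquad w=p/\rho .
\end{equation}

We consider smooth data at $t=0$ that solve the Einstein constraints and satisfy
\begin{equation}
\label{eq:data}
\Theta>0,\qquad \|k\|_5+\|\Pi\|_5+\|\phi\|_6\le M,\qquad \|E\|_5+\|n\|_5\le\varepsilon .
\end{equation}
Here $M$ is arbitrary and $\varepsilon$ will be small in terms of $M$. Under $h\to L^2h$ both $E$ and $n$ are divided by $L$. So the last condition says that the data vary on lengths much larger than the Hubble radius.

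We need a symmetric hyperbolic form of (\ref{eq:E}). Systems of this kind are due to \cite{ERW,BB,FS}, and we derive the version we use. Let $(\curl Y)_{IJ}=\epsilon_{IAB}E_AY_{BJ}$, and let $Y*Z$ denote any bilinear expression with constant coefficients. The Einstein tensor of $h$ is the double dual of its curvature tensor. Hence this tensor, the scalar curvature and the Laplacian of $h$ are
\begin{equation}
\label{eq:G}
G=\curl n+n*n,\qquad R=-2\operatorname{tr}G,\qquad \Delta\phi=E_Iq_I+n*q .
\end{equation}
The $3+1$ splitting of (\ref{eq:E}) gives
\begin{align}
\dot k+\Theta k&=-G+q\otimes q+(3+U-\tfrac12R)\mathbf 1, \label{eq:k}\\
\dot\Pi+\Theta\Pi&=\Delta\phi-U'(\phi), \label{eq:Pi}
\end{align}
and the Hamiltonian constraint reads
\begin{equation}
\label{eq:ham}
\Theta^2=9\mathcal H^2+\tfrac32\left(|S|^2+|q|^2-R\right),\qquad
\mathcal H=\sqrt{1+\varrho/3},\qquad \varrho=\tfrac12\Pi^2+U .
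\end{equation}
Using it to remove $R$ from (\ref{eq:k}), we get
\begin{equation}
\dot k=-G-\Theta k+q\otimes q+\tfrac12\left(\Theta^2-|k|^2-\Pi^2-|q|^2\right)\mathbf 1 .
\end{equation}
Parallel transport gives $[\partial_t,E_I]=-k_{IJ}E_J$. With the Codazzi equation this yields $\dot n_{IL}=\mathcal C_{LI}-k_{IJ}n_{JL}$, where $\mathcal C_{LI}=\epsilon_{LJK}(D_Jk)_{KI}$ and $D$ is the connection of $h$. The momentum constraint is $\mathcal C_{LI}-\mathcal C_{IL}=\epsilon_{LIJ}\Pi q_J$, and $\mathcal C=\curl\kappa+n*\kappa$. Substituting $k=\mathbf 1+\kappa$, we arrive at
\begin{equation}
\label{eq:sys}
\begin{aligned}
\dot\kappa&=-\curl n-3S+u*u, &\qquad \dot n&=\curl\kappa-n+\kappa*n+\Pi*q,\\
\dot\Pi&=E_Iq_I-3\Pi-U'(\phi)+u*u, & \dot q_I&=E_I\Pi-q_I+\kappa*q,\\
\dot\phi&=\Pi, & \partial_t\hat E&=-\kappa\hat E,
\end{aligned}
\end{equation}
with $u=(\kappa,n,\Pi,q)$ and $\hat E=e^tE$.

The derivative terms in the equation for $u$ have the form $A^IE_Iu$ with constant symmetric matrices $A^I$, by the antisymmetry of $\epsilon_{IAB}$. The linear damping terms have scalar product $-3|S|^2-|n|^2-3\Pi^2-|q|^2\le0$ with $u$. We apply (\ref{eq:sys}) to actual solutions of (\ref{eq:E}), so the propagation of the constraints is not at issue.

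\section{Energy estimates}

Smooth data that solve the constraints have a geometrically unique local development \cite{CBG}, which takes the above form for a short time. Suppose that on $[0,T)$
\begin{equation}
\label{eq:boot}
\|E\|_5\left(1+\|u\|_5+\|\phi\|_5\right)+|n|_\infty\le\sqrt\varepsilon\,e^{-t/2}.
\end{equation}
For small $\varepsilon$ this holds strictly at $t=0$. We will improve it, with constants $C,c>0$ that depend on $M$, $U$ and $\Sigma$ but not on $\varepsilon$ or $T$.

We begin with pointwise bounds. By (\ref{eq:G}), (\ref{eq:boot}) and the Sobolev inequality,
\begin{equation}
\label{eq:small}
|q|+|G|+|R|+|\Delta\phi|\le C\sqrt\varepsilon\,e^{-t/2}.
\end{equation}
For small $\varepsilon$, (\ref{eq:ham}) then gives $\Theta^2\ge4$, and so $\Theta\ge2$ by continuity. The trace-free part of (\ref{eq:k}) and eq.~(\ref{eq:Pi}) give
\begin{equation}
\label{eq:Srho}
\dot S=-\Theta S+(q\otimes q-G)^{\rm TF},\qquad
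\dot\varrho=-\Theta\Pi^2+\Pi\Delta\phi .
\end{equation}
It follows that
\begin{equation}
\label{eq:bdd}
|S|\le Ce^{-t/2},\qquad \sqrt{\varrho(t,x)}\le\sqrt{\varrho(0,x)}+C\sqrt\varepsilon .
\end{equation}
Hence $\phi$, $\Pi$ and $\Theta$ are bounded, and $|\Theta-3\mathcal H|\le Ce^{-t/2}$.

To obtain decay we modify the energy by a cross term, a standard device for damped equations (see \cite{Haraux,GGH}). Put $\mathcal L=\varrho+\alpha\Pi U'$. Then
\begin{equation}
\dot{\mathcal L}=-(\Theta-\alpha U'')\Pi^2-\alpha\Theta\Pi U'-\alpha U'^2+(\Pi+\alpha U')\Delta\phi .
\end{equation}
On the bounded range of $\phi$, (\ref{eq:U}) makes $U$ comparable to $\phi^{r+2}$ and $|U'|$ comparable to $|\phi|^{r+1}$. So, for a small fixed $\alpha>0$, we have $\varrho/2\le\mathcal L\le2\varrho$ and
\begin{equation}
\dot{\mathcal L}\le-\Pi^2-\tfrac{\alpha}{2}U'^2+Ce^{-t/2}
\le-c\,\mathcal L^{(2r+2)/(r+2)}+Ce^{-t/2}.
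\end{equation}
A large multiple of $(1+t)^{-1-2/r}$ is a supersolution. Therefore
\begin{equation}
\label{eq:decay}
\varrho+|\kappa|\le C(1+t)^{-1-2/r},\qquad
\omega:=|u|_\infty+|\phi|_\infty\le C(1+t)^{-1/r}.
\end{equation}
In particular $|\kappa|_\infty$ is integrable in time. So $|\hat E|_\infty\le C\varepsilon$, and $\det\hat E$ stays within a fixed factor of its initial value.

We turn to the derivatives. We use the Moser inequalities \cite{Taylor}, valid for $|\beta|\le s$:
\begin{equation}
\begin{gathered}
\|YZ\|_s\le C_s\left(|Y|_\infty\|Z\|_s+|Z|_\infty\|Y\|_s\right),\\
\|[X^\beta,YX_i]Z\|_0\le C_s\left(|Y|_{C^1}\|Z\|_s+|Z|_{C^1}\|Y\|_s\right).
\end{gathered}
\end{equation}
We also use $\|\Phi(Y)\|_s\le C\|Y\|_s$ for a smooth $\Phi$ with $\Phi(0)=0$, where $C$ depends on $s$, $\Phi$ and $|Y|_\infty$. Since $U'(\phi)/\phi$ is smooth and vanishes at zero, these give $\|u*u\|_s\le C_s\omega\|u\|_s$ and $\|U'(\phi)\|_s\le C_s\omega\|\phi\|_s$.

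For $0<\nu\le1$ and $s\ge5$ define $N_s^2=\|u\|_s^2+\nu^2\|\phi\|_s^2$. We apply $X^\beta$ to (\ref{eq:sys}), multiply by the corresponding derivative of the unknown and integrate. The top-order term is integrated by parts, using the symmetry of $A^I$, and the damping terms are dropped. The equation $\dot\phi=\Pi$ contributes at most $\nu N_s^2$. The outcome is
\begin{align}
\dot N_s&\le\left(\nu+C_s\,\omega/\nu+C_s|E|_{C^1}\right)N_s+C_s|u|_{C^1}\|E\|_s, \label{eq:N}\\
\frac{d}{dt}\|\hat E\|_s&\le C_s\,\omega\|\hat E\|_s+C_s\,\varepsilon N_s, \label{eq:Ehat}
\end{align}
with $C_s$ independent of $\nu$.

Take first $s=5$. By (\ref{eq:boot}) and $|u|_{C^1}\le CN_5$, both terms containing $E$ in (\ref{eq:N}) are at most $Ce^{-t/2}N_5$. By (\ref{eq:decay}) the time integral of $\omega$ is $o(t)$. So Gr\"onwall's lemma gives, for every $\nu$,
\begin{equation}
\label{eq:five}
N_5\le C_\nu e^{2\nu t},\qquad \|\hat E\|_5\le C_\nu\,\varepsilon\,e^{3\nu t}.
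\end{equation}
Then $|\curl\kappa|+|q|\le C_\nu\varepsilon e^{-(1-2\nu)t}$. The equation for $n$, where $\kappa$ is integrable, gives the same bound for $|n|$. With $\nu=1/20$ the left side of (\ref{eq:boot}) is at most $C\varepsilon e^{-3t/4}$. This improves (\ref{eq:boot}) when $\varepsilon\le\varepsilon_0(M)$, and so (\ref{eq:boot}) holds as long as the solution exists. For later use we note that the same choice of $\nu$ gives
\begin{equation}
\label{eq:lap}
|\Delta\phi|_{C^1}\le C\|\Delta\phi\|_3\le C(\|E\|_5+\|u\|_5)\|E\|_5\|\phi\|_5\le C\varepsilon e^{-t/2}.
\end{equation}

For general $s$ put $Z_s=N_s+\nu\|\hat E\|_s$. We now know that $|E|_{C^1}+e^{-t}|u|_{C^1}\le Ce^{-t/2}$. Thus
\begin{equation}
\label{eq:Z}
\dot Z_s\le C_s\left[\nu+(\omega+e^{-t/2})/\nu\right]Z_s .
\end{equation}
If the maximal time $T$ were finite, all the norms would be bounded up to $T$ and the frame would stay nondegenerate. The solution would reach smooth data at $t=T$, solving the constraints, and local existence would extend it. Hence $T=\infty$.

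Along a causal geodesic with affine parameter $\tau$ and spatial velocity $V$ one has $d^2t/d\tau^2=-k(V,V)\le|\kappa|(dt/d\tau)^2$. Since $|\kappa|_\infty$ is integrable, $dt/d\tau$ is bounded, and so $\tau\to\infty$ as $t\to\infty$. The same integrability makes $\hat E$ converge uniformly to an invertible matrix. We have proved the following.

\medskip
\noindent\textbf{Result 1.} \emph{Let $U$ satisfy (\ref{eq:U}). For every $M$ there is $\varepsilon_0>0$ such that all data obeying (\ref{eq:data}) with $\varepsilon\le\varepsilon_0$ have a smooth development on $[0,\infty)\times\Sigma$ that is future causally geodesically complete. The bounds (\ref{eq:decay}) hold, and $e^{-2t}h$ converges uniformly to a continuous Riemannian metric $h_\infty$.}
\medskip

We need one more consequence of (\ref{eq:Z}). Write $Y=O_*(e^{-at})$ if $\|Y\|_s\le C_{s,\delta}e^{(\delta-a)t}$ for all $s$ and all $\delta>0$. From now on constants may depend on the solution. As $\nu$ is arbitrary in (\ref{eq:Z}), the fields $u$, $\phi$ and $\hat E$ are $O_*(1)$, and so are smooth functions of them.

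By the inequality $\|Y\|_s\le C\|Y\|_0^{1-s/s'}\|Y\|_{s'}^{s/s'}$ with $s'$ large, a field that is $O_*(1)$ is $O_*(e^{-at})$ as soon as its supremum obeys the corresponding bound. Thus $n$ and $q$ are $O_*(e^{-t})$. Then $G$, $R$ and $\Delta\phi$ are $O_*(e^{-2t})$ by (\ref{eq:G}). The same holds for $S$ by (\ref{eq:Srho}), and for $\Theta-3\mathcal H$ by (\ref{eq:ham}). Along each $t$-line, eq.~(\ref{eq:Pi}) has become
\begin{equation}
\label{eq:ode}
\begin{gathered}
\dot\phi=\Pi,\qquad \dot\Pi=F(\phi,\Pi)+f,\qquad F=-3\mathcal H\Pi-U'(\phi),\\
f=\Delta\phi-(\Theta-3\mathcal H)\Pi=O_*(e^{-2t}).
\end{gathered}
\end{equation}

\section{Dark energy equation of state}

For $f=0$, (\ref{eq:ode}) is a smooth planar system whose linearization at the origin has eigenvalues $0$ and $-3$. By the stable manifold theorem \cite{Kelley} there is a smooth invariant curve through the origin, tangent to the second eigenvector. We write it as $\phi=\sigma(\Pi)$, with $\sigma(0)=0$ and $\sigma'(0)=-1/3$, and put $y=\phi-\sigma(\Pi)$.

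Invariance means that $\Pi-\sigma'(\Pi)F$ vanishes at $y=0$. Near the origin it therefore equals $-by$ for a smooth function $b(\phi,\Pi)$. Evaluating at $\Pi=0$ we find
\begin{equation}
\label{eq:b}
b=\frac{U'(\phi)}{3\phi}+O(|\Pi|).
\end{equation}
By (\ref{eq:decay}) there is $t_0\ge1$, depending only on $M$, after which the solution stays in this neighborhood at every $x$. For $t\ge t_0$ we have the exact equation $\dot y=-by-\sigma'(\Pi)f$.

Let $B=\int_{t_0}^tb\,dt'$. Since $|B|\le Ct^{1-1/r}$ and $b=O_*(1)$, both $e^{B}$ and $e^{-B}$ are $O_*(1)$. So the integral in
\begin{equation}
\label{eq:psi}
\psi(x)=y(t_0,x)-\int_{t_0}^\infty e^{B}\sigma'(\Pi)f\,dt
\end{equation}
converges in every Sobolev norm, and $\psi$ is smooth. Integrating the equation for $y$ gives
\begin{equation}
\label{eq:eta}
y=\eta+O_*(e^{-2t}),\qquad \eta=e^{-B}\psi,\qquad \dot\eta=-b\eta .
\end{equation}
In particular $|\eta|\le Ct^{-1/r}$.

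Next we show that $\eta$ controls the velocity. The quantity $\zeta=\Pi+\lambda\eta^{r+1}/3$ obeys
\begin{equation}
\dot\zeta+3\zeta=3(1-\mathcal H)\Pi+\lambda\eta^{r+1}-U'(\phi)-\tfrac{\lambda}{3}(r+1)b\,\eta^{r+1}+f .
\end{equation}
We have $|\Pi|\le|\zeta|+C|\eta|^{r+1}$ and $|\phi-\eta|\le C|\Pi|+Ce^{-3t/2}$. Also $U'(\phi)-U'(\eta)=o(1)|\phi-\eta|$ and $U'(\eta)=\lambda\eta^{r+1}(1+o(1))$, with $o(1)$ uniform in $x$. So, for every $\delta>0$ and all large $t$,
\begin{equation}
\partial_t|\zeta|\le-2|\zeta|+\delta|\eta|^{r+1}+Ce^{-3t/2}.
\end{equation}
Once $(r+1)|b|\le1$, the function $\delta|\eta|^{r+1}+C_\delta e^{-3t/2}$ is a supersolution if $C_\delta$ is large. Therefore, uniformly on $\Sigma$,
\begin{equation}
\label{eq:roll}
\left|\Pi+\tfrac{\lambda}{3}\eta^{r+1}\right|\le\delta|\eta|^{r+1}+C_\delta e^{-3t/2},\qquad
\phi=\eta+O\!\left(|\eta|^{r+1}+e^{-3t/2}\right).
\end{equation}

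It remains to find $\eta$. From (\ref{eq:b}) and (\ref{eq:roll}), $b=\lambda\eta^r/3+O(|\eta|^{r+1}+e^{-3t/2})$. Put $W=e^{rB}$, so that $\eta=\psi W^{-1/r}$. Then $\dot W=rbW=(r\lambda/3)\psi^r(1+O(|\eta|))+O(e^{-t})$. For $t\ge T\ge t_0$ this gives, uniformly in $x$, $t$ and $T$,
\begin{equation}
\label{eq:W}
W(t,x)=W(T,x)+\frac{r\lambda}{3}\psi(x)^r(t-T)\left[1+O(T^{-1/r})\right]+O(e^{-T}).
\end{equation}
We can now read off the equation of state.

Suppose $\psi(x)\neq0$. Dividing (\ref{eq:W}) by $t$, and letting first $t$ and then $T$ go to infinity, we get $\eta^r\sim3/(r\lambda t)$. By (\ref{eq:roll}), $\phi\sim\eta$ and $\Pi\sim-\lambda\eta^{r+1}/3$, while $q$ is exponentially small. So (\ref{eq:rhop}) gives
\begin{equation}
\label{eq:slow}
\rho\sim\frac{\lambda\eta^{r+2}}{r+2},\qquad
\rho+p=\Pi^2+\tfrac13|q|^2\sim\frac{\lambda^2\eta^{2r+2}}{9},\qquad
1+w\sim\frac{r+2}{3rt}.
\end{equation}

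Suppose instead $\psi(x)=0$. At this point $\eta=0$, so $\phi$, $\Pi$ and $b$ are $O(e^{-3t/2})$ and $B$ has a finite limit $B_\infty$. Taking the spatial differential of (\ref{eq:ode}) gives $\partial_td\Pi=F_\Pi\,d\Pi+F_\phi\,d\phi+df$. At $x$ we have $F_\Pi\to-3$ and $F_\phi=O(e^{-3t/2})$, while $d\phi=O_*(1)$. Hence $d\Pi\to0$, and by (\ref{eq:eta})
\begin{equation}
\label{eq:v}
d\phi(t,x)\to v:=e^{-B_\infty}d\psi(x),\qquad
e^{2t}\rho\to\tfrac12|v|^2_{h_\infty},\qquad e^{2t}p\to-\tfrac16|v|^2_{h_\infty}.
\end{equation}

For the volume average, note that $t^{1+2/r}\rho$ and $t^{2+2/r}(\rho+p)$ are uniformly bounded, by (\ref{eq:roll}). Each converges pointwise to the constant fixed by (\ref{eq:slow}) where $\psi\ne0$, and to zero elsewhere. Moreover $e^{-3t}dV_h$ converges uniformly to $dV_{h_\infty}$. If the open set $\{\psi\neq0\}$ is not empty, dominated convergence shows that its volume cancels in the ratio of the two integrals.

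Finally, let $\psi\equiv0$. Then $\phi=O_*(e^{-3t/2})$, and so $\Delta\phi-U'(\phi)=O_*(e^{-7t/2})$. As $\Theta-3$ is integrable, (\ref{eq:Pi}) shows that $e^{3t}\Pi$ converges uniformly. It follows that $\phi=O(e^{-3t})$ and $q=O_*(e^{-4t})$. We collect these conclusions, with $H$ restored.

\medskip
\noindent\textbf{Result 2.} \emph{For every solution in Result 1 there is a smooth function $\psi$ on $\Sigma$ with the following properties.}

\emph{(a) Uniformly on compact subsets of $\{\psi\ne0\}$,}
\begin{equation}
\label{eq:res}
\phi\sim\operatorname{sgn}\psi\left(\frac{3H}{r\lambda t}\right)^{1/r},\qquad
\rho\sim\frac{\lambda\phi^{r+2}}{r+2},\qquad
1+w\sim\frac{r+2}{3rHt}.
\end{equation}

\emph{(b) Where $\psi=0$ the field decays exponentially and $\rho=O(e^{-2Ht})$. If moreover $d\psi\ne0$, then $w\to-1/3$.}

\emph{(c) Unless $\psi\equiv0$, the average $\bar w=\int p\,dV_h/\int\rho\,dV_h$ obeys $1+\bar w\sim(r+2)/(3rHt)$.}

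\emph{(d) If $\psi\equiv0$, then $\rho=O(e^{-6Ht})$ uniformly, and $w\to1$ wherever $\lim e^{3Ht}\Pi\neq0$.}

\section{Hubble constant}

For $U=\lambda\phi^4/4$, Result 2(a) gives (\ref{eq:main}). Using (\ref{eq:ham}) it also gives the density and the local expansion rate,
\begin{equation}
\rho\sim\frac{9H^2}{16\lambda t^2},\qquad \frac{\Theta}{3}-H\sim\frac{3H}{32\lambda t^2}.
\end{equation}
So the rates in (\ref{eq:decay}) are sharp. The expansion rate approaches the Hubble constant as a power of time, while for a massive field it does so exponentially \cite{Ring}. The gap does close, as argued in \cite{F14}, but the law $\exp(-H\sqrt{\lambda/2}\,t)$ proposed there does not hold at late times. To see which data lead to (\ref{eq:main}) we need the dependence of $\psi$ on the data.

On a compact time interval, a smooth solution of a quasilinear symmetric hyperbolic system persists under changes of the data that are small in $\|\cdot\|_6$, and it depends continuously on them in this norm \cite{Kato}. This applies to (\ref{eq:sys}), and hence to (\ref{eq:E}) by the continuation argument given above. Below, ``nearby'' refers to this norm of $(u,\phi,E)$. By (\ref{eq:small})--(\ref{eq:decay}) we have $|f|\le Ce^{-t/2}$ and $|B|\le Ct^{1-1/r}$, with $C$ depending only on $M$. So (\ref{eq:psi}) converges uniformly with respect to the data, and $\psi$ depends continuously on them in the supremum norm. In particular the conditions ``$\psi\not\equiv0$'' and ``$\psi$ has no zeros'' are open.

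Now take the quartic field on a flat torus of any size. Let $(\phi,\Pi)$ be the values given by (\ref{eq:sn}) at $t=0$, with any $\mu>0$, and let $k=\mathcal H\mathbf 1$. The solution obeys (\ref{eq:ode}) with $f=0$. Its density decreases, $n=0$ and $E\to0$. So after a finite time it satisfies (\ref{eq:data}) with strict inequalities, and the same is true of all nearby solutions.

For the homogeneous solution $\psi=y(t_0)$. This vanishes exactly when the orbit is one of the two that form the curve $\phi=\sigma(\Pi)$ with the origin removed. These are the only nonzero orbits that decay exponentially, so $\phi\to-\phi$ exchanges them. On them $U=O(\Pi^4)$, and thus $w\to1$.

Along each of the two orbits $\dot\rho=-3\mathcal H\Pi^2$, so $\rho$ decreases strictly to zero. It is unbounded towards the past. Otherwise the orbit would be bounded and, by LaSalle's principle, would accumulate at an equilibrium with $\rho>0$, and there is none. Each of the two orbits therefore crosses the curve $\rho=\mu^4/2$ exactly once. The phase runs once around this curve, and $\phi\to-\phi$ shifts it by $2K$. We conclude the following.

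\medskip
\noindent\textbf{Result 3.} \emph{For all $\lambda,\mu,H>0$ there are exactly two phases modulo $4K$, differing by $2K$, for which the data (\ref{eq:sn}) lead to $w\to1$. For every other phase, (\ref{eq:main}) holds uniformly in space, both for these data and for all nearby data without symmetry.}
\medskip

The same reasoning applies to de Sitter space on $S^3$, where $\phi=0$ and both $E$ and $n$ tend to zero. Let $V$ be any smooth potential with $V(0)>0$ whose first nonvanishing derivative at zero is positive and of even order at least four. We put $\Lambda=V(0)$ and modify $V-V(0)$ away from the origin so that it satisfies (\ref{eq:U}). By (\ref{eq:bdd}), with $\varepsilon$ small, solutions close enough to de Sitter space never reach the modified region. So \emph{de Sitter space is future stable at every such degenerate minimum, and its perturbations obey Result 2}. This answers the question raised in \cite{Costa}.

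\section{Domain walls}

We set $H=1$ again and look more closely at a zero $x_0$ of $\psi$. In local coordinates take $x=x_0+t^{-1/r}\xi$, so that $t^{1/r}\psi(x)\to d\psi(x_0)\cdot\xi$. Letting $t$ and then $T$ go to infinity in (\ref{eq:W}), we find $W\to e^{rB_\infty}+(r\lambda/3)(d\psi(x_0)\cdot\xi)^r$. With $v$ as in (\ref{eq:v}), eq.~(\ref{eq:roll}) gives
\begin{equation}
\label{eq:wall}
\lim_{t\to\infty}t^{1/r}\phi\big(t,x_0+t^{-1/r}\xi\big)
=\frac{v\cdot\xi}{\left[1+\frac{r\lambda}{3}(v\cdot\xi)^r\right]^{1/r}} .
\end{equation}
For $v\neq0$ this is a wall of comoving width $t^{-1/r}$ that joins the two signs in (\ref{eq:res}), although the potential has a single minimum. If the second spatial derivatives of $\phi$ were bounded in time, the limit would be linear in $\xi$. So they are unbounded, and the loss $e^{\delta t}$ in our estimates cannot simply be dropped.

Such walls do occur. For the quartic field on the torus $(\mathbb R/2\pi\mathbb Z)^3$, take
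\begin{equation}
h_{ij}=L^2\delta_{ij},\qquad \phi=A\sin x^1,\qquad \Pi=0,\qquad k=\operatorname{diag}(1+\rho/2,\,1,\,1),
\end{equation}
with any $A\ne0$. The Hamiltonian constraint holds because $\Theta^2-|k|^2=6+2\rho$. The momentum constraint holds because $k_{22}+k_{33}$ is constant and $\Pi=0$. For large $L$ these data obey (\ref{eq:data}), with $M$ independent of $L$ and $\varepsilon=C/L$.

The data are invariant under $(x^1,\phi)\to(-x^1,-\phi)$. So $\phi$ vanishes on the plane $x^1=0$ at all times, and $\psi=0$ there by Result 2(a). On this plane, (\ref{eq:Pi}) shows that $\chi=\partial_1\phi$ obeys
\begin{equation}
\ddot\chi+\Theta\dot\chi=\partial_1\Delta\phi,\qquad \chi(0)=A,\qquad\dot\chi(0)=0 .
\end{equation}
By (\ref{eq:lap}) and $\Theta\ge2$ we get $|\chi-A|\le C/L$ for all $t$. Hence $v\ne0$ when $L$ is large, and the plane is a wall on which $w\to-1/3$.

\section{Conclusions}

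We have proved that a massless self-interacting field reaches the equation of state of dark energy in the full Einstein theory, with no symmetry and no expansion in $H/m_0$. For the elliptic data, the two phases singled out in \cite{F14,FGK} are replaced by all phases but two. The quartic mass gap closes as $t^{-1/2}$, with a coefficient set by the Hubble constant alone.

The analysis is classical, includes no other matter, and does not cover large data of short wavelength. We have shown that the data with $\psi\not\equiv0$ form a nonempty open set, but not that this set is dense. Finally, the term $\Lambda$, which corresponds to the constant $H$ assumed in \cite{F14}, is essential. Without it a homogeneous quartic field keeps oscillating and has mean $w=1/3$ \cite{Turner,AHU}. So the field becomes a slowly fading component of the dark energy, but it cannot replace the cosmological constant.

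\end{document}
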